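\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ric{\mathrm{Ric}}
\def\re{\operatorname{Re}}
\def\ddc{i\partial\bar\partial}
\def\fdet{\operatorname{det}'}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Fiber products and K\"ahler-Einstein metrics]{Fiber products and the variation of K\"ahler-Einstein metrics on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a strongly pseudoconvex domain in a K\"ahler manifold, fibered holomorphically by domains carrying complete K\"ahler-Einstein metrics. Choi and Yoo proved that the $(1,1)$-form induced by these metrics is positive-definite. We give a short proof which never differentiates the Monge-Amp\`ere equation and needs no boundary expansion. The fiberwise potential is shown to be a limit of K\"ahler-Einstein potentials of fiber products of $D$, and these are plurisubharmonic in all variables by construction.
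\end{abstract}

\maketitle

\section{Introduction}

Let $p:X\to Y$ be a surjective holomorphic map of complex manifolds with $n:=\dim X-\dim Y\geq1$, and let $D\subset X$ be a smoothly bounded domain such that $p$ is proper on $\ov D$. Write $S'$ for the open set of points of $p(D)$ which are regular values of both $p|_D$ and $p|_{\partial D}$, and put $D':=D\cap p^{-1}(S')$. Assume that for $y\in S'$ the fiber $D_y:=D\cap X_y$ is a strongly pseudoconvex domain in $X_y:=p^{-1}(y)$; in particular it has no compact component. Assume also that $X$ has a K\"ahler form $\omega_X$ whose restrictions to these $X_y$ have negative Ricci curvature.

Each $D_y$ then carries a unique complete K\"ahler metric $\omega_y^{KE}$ with Ricci curvature $-(n+1)$ (see \cite{Cheng_Yau,Coevering}). The \emph{variation of K\"ahler-Einstein metrics} is the form
$$
\rho:=\frac1{n+1}\ddc\log\big((\omega^{KE}_y)^n\wedge p^*dV_s\big)
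$$
on $D'$, where $dV_s$ is the Euclidean volume form of a chart of $Y$. It restricts to $\omega_y^{KE}$ on $D_y$. Our purpose is to give a simple proof of the main theorem of \cite{Choi_Yoo}.

\begin{theorem}[Choi, Yoo]\label{main}
If $D$ is strongly pseudoconvex, then $\rho$ is positive-definite on $D'$.
\end{theorem}

The smoothness of $\rho$ belongs to the setting of this statement \cite[Section 3.2]{Choi_Yoo}. We do not reprove it, and none of our estimates depends on it. We prove a strict sub-mean value inequality for the potential of $\rho$, and smoothness serves only to read that inequality as $\rho>0$. The extension of $\rho$ across singular fibers, also studied in \cite{Choi_Yoo}, is not considered here.

For compact fibers, positivity goes back to Schumacher \cite{Schumacher}, who found an elliptic equation for the geodesic curvature of $\rho$. Choi \cite{Choi1,Choi2} treated domains in Euclidean space by showing that the geodesic curvature blows up at the boundary, and \cite{Choi_Yoo} follows the same route. It requires Fefferman's approximate solutions, the boundary estimates of Cheng and Yau, and Schauder estimates for derivatives in the base direction. Semi-positivity of $\rho$ has also been derived from the K\"ahler-Ricci flow in the Euclidean case \cite{Choi_Yoo2}, and from an iteration of Bergman kernels by Tsuji \cite{Tsuji} and by Dang and T\^o \cite{Dang_To}. The latter method rests on uniform Bergman kernel asymptotics and on the positivity of relative Bergman kernels. For compact fibers, Li, P\u aun, Wang and Zhou \cite{LPWZ} recently avoided differentiation in the base direction by combining Perron envelopes with local Bergman kernels.

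The present proof uses the Cheng-Yau existence theorem, Yau's Schwarz lemma and the maximum principle. Suppose that the base is a disc. Let $h$ be the logarithm of the fiberwise K\"ahler-Einstein volume form, and let $H_k$ be the logarithm of the K\"ahler-Einstein volume form of the \emph{total space} of the $k$-fold fiber product of $D$, all with Ricci curvature $-1$. Being a K\"ahler potential, $H_k$ is plurisubharmonic. Only one of its $nk+1$ variables comes from the base, and the effect of this variable is negligible for large $k$:
$$
h(x)=\lim_{k\to\infty}\frac1kH_k(x,\dots,x).
$$
One inequality comes from the Schwarz lemma and the other from a barrier. It follows that $h$ is plurisubharmonic. Applying this to small perturbations of $D$ gives strict positivity.

The use of fiber products to remove a constant is due to Viehweg \cite{Viehweg}. The closest analytic precedent is the proof of the positivity of relative Bergman kernels by Deng, Wang, Zhang and Zhou \cite{DWZZ}, who apply the Ohsawa-Takegoshi theorem on fiber products. Here the Schwarz lemma takes the place of the extension theorem. The rescaled charts and the barrier below are of a standard kind (cf.\ \cite{Cheng_Yau}). We have not found the above limit formula in the literature.

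\section{Preliminaries}

In this section, we fix notation and state the two classical theorems that we need. The unit disc is denoted by $\Delta$.

\subsection{Existence of K\"ahler-Einstein metrics}

A \emph{weight} $u$ on a complex manifold $M$ of dimension $m$ assigns a function $u$ to each holomorphic chart $z$, in such a way that $e^u|dz^1\wedge\dots\wedge dz^m|^2$ does not depend on the chart. A change of chart alters $u$ by a pluriharmonic function. Hence $\ddc u$ and the plurisubharmonicity of $u$ are well defined, and the difference of two weights is a function. For a $(1,1)$-form $\alpha=i\alpha_{a\bar b}\,dz^a\wedge d\bar z^b$ we write $\det\alpha:=\det(\alpha_{a\bar b})$ and $\alpha(\xi):=\alpha_{a\bar b}\,\xi^a\bar\xi^b$.

We call a smooth weight $H$ \emph{Einstein} if $\ddc H$ is a complete K\"ahler metric and
$$
\det(\ddc H)=e^H.
$$
Equivalently, $H=\log\det\omega$ for a complete K\"ahler metric with $\ric(\omega)=-\omega$. There is at most one Einstein weight on $M$ \cite[Theorem 8.3]{Cheng_Yau}.

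A family of functions on the polydisc $\Delta^m$ is \emph{uniformly smooth} if it is bounded in $C^l(\Delta^m)$ for every $l\geq0$. A weight $G$ has \emph{bounded geometry} if each point of $M$ is the center of a chart onto $\Delta^m$, such that the expressions of $G$ in these charts are uniformly smooth and their complex Hessians are uniformly positive-definite.

\begin{theorem}[Theorem 4.4 in \cite{Cheng_Yau}]\label{T:CY}
If $M$ has a weight $G$ of bounded geometry, then it has an Einstein weight $H$. Moreover, $H-G$ is bounded, and the metrics $\ddc H$ and $\ddc G$ are uniformly equivalent.
\end{theorem}

In the notation of \cite{Cheng_Yau}, $\omega:=\ddc G$ is a complete metric of bounded geometry, $F:=G-\log\det\omega$ is bounded with all its derivatives, and $\phi=H-G$ is the bounded solution of $(\omega+\ddc\phi)^m=e^{\phi+F}\omega^m$.

\subsection{The Schwarz lemma}

The next statement is Yau's Schwarz lemma when the target is the disc, with both metrics normalized to have Ricci curvature $-1$. What matters for us is that the constant does not depend on $\dim M$.

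\begin{theorem}[Theorem 2 in \cite{Yau}]\label{T:Schwarz}
If $H$ is an Einstein weight on $M$ and $s:M\to\Delta$ is holomorphic, then
$$
\ddc H\geq\frac{2\,i\,ds\wedge d\bar s}{(1-|s|^2)^2}.
$$
\end{theorem}

\section{K\"ahler-Einstein metrics on fibers and fiber products}\label{S:construction}

In this section, we check that Theorem \ref{T:CY} applies to the fibers of a family and to its fiber products.

\subsection{Strongly pseudoconvex families over a disc}

Let $s$ be a holomorphic submersion from a manifold $N$ of dimension $n+1$ to a disc in $\CC$.

\begin{definition}\label{family}
A smoothly bounded open set $D\subset N$ is a \emph{strongly pseudoconvex family} if
\begin{itemize}
\item[(1)] $s$ is proper on $\ov D$, and $s|_{\partial D}$ is a submersion;
\item[(2)] the Levi form of $\partial D$ is positive-definite;
\item[(3)] $N$ has a smooth weight $\psi$ such that $\ddc\psi$ is positive on the fibers.
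\end{itemize}
\end{definition}

We use charts of the form $(z,s)$, so that a weight on $D$ is the same as a collection of weights on the fibers $D_s$. If $\alpha$ is a positive $(1,1)$-form on a manifold fibered by $s$, let $\fdet\alpha$ be the determinant of its restriction to the fibers. By linear algebra,
\begin{equation}\label{E:Schur}
\det\alpha=c(\alpha)\,\fdet\alpha,\qquad\text{where } c(\alpha):=\min\{\alpha(\xi):ds(\xi)=1\}.
\end{equation}

Since our questions are local on the base, we may assume that the base contains $\{|s|\leq2\}$, and work over this set. After adding a multiple of $|s|^2$ to $\psi$, we have $\ddc\psi>0$ on $\ov D$. Choose a defining function $r$ which is strictly plurisubharmonic near $\partial D$. Composing it with a convex nondecreasing function, equal to the identity near $0$ and constant a little further to the left, we arrange that $r$ is plurisubharmonic and $-1\leq r<0$ on $D$. Put
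$$
\gamma:=-\log(-r)\geq0,\qquad g:=\psi+(n+1)\gamma.
$$
Then
\begin{equation}\label{E:gamma}
\ddc\gamma=\frac{\ddc r}{-r}+i\partial\gamma\wedge\bar\partial\gamma\geq i\partial\gamma\wedge\bar\partial\gamma .
\end{equation}

\subsection{Construction on the fibers}

\begin{lemma}\label{L:charts}
There is $\kappa\in(0,1/4)$ with the following property. Each $q\in D$ with $|s(q)|<1$ has a neighborhood in $D$ with a chart $(w,s)$ such that $w(q)=0$ and $(w,t)$ ranges over $\Delta^{n+1}$, where
$$
s=s(q)+\kappa e^{-\gamma(q)/2}\,t.
$$
As functions of $(w,t)$, both $\gamma-\gamma(q)$ and the expression of $g$ in the chart $(w,s)$ are uniformly smooth, and the complex Hessian of the latter is uniformly positive-definite.
\end{lemma}

\begin{proof}
Take a chart $(z,s)$ from a fixed finite atlas, and translate so that $z(q)=0$ and $s(q)=0$. If $q$ stays away from $\partial D$, then $z=\kappa w$ will do.

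Near $\partial D$, condition (1) allows us to assume that $|\partial r/\partial z^n|$ is bounded below. Replace $z^n$ by the complex linear form $\partial r(q)$ in $(z,s)$; this change and its inverse are uniformly bounded. With $a:=-r(q)=e^{-\gamma(q)}$ we have $r=-a+2\re z^n+O(|z|^2+|s|^2)$. Set
$$
z^j=\kappa\sqrt a\,w^j\quad(j<n),\qquad z^n=\kappa a\,w^n,\qquad s=\kappa\sqrt a\,t .
$$
By Taylor's formula, $r/a=-1+2\kappa\re w^n+O(\kappa^2)$ in every $C^l(\Delta^{n+1})$, uniformly in $q$. So, for a small fixed $\kappa$, the chart lies in $D$ and $\gamma-\gamma(q)=-\log(-r/a)$ is uniformly smooth. Passing from $z$ to $w$ adds $\log(\kappa^{2n}a^{n+1})$ to $g$, which cancels $(n+1)\gamma(q)$ up to a constant. Hence $g$ is uniformly smooth.

For the Hessian, use $\ddc g\geq\ddc\gamma$ and \eqref{E:gamma}. As $r$ is strictly plurisubharmonic here, $\ddc r/(-r)$ dominates a fixed multiple of $|dt|^2+\sum_{j<n}|dw^j|^2$. The term $i\partial\gamma\wedge\bar\partial\gamma$ controls the remaining direction, because $\partial\gamma/\partial w^n=\kappa+O(\kappa^2)$ and the other first derivatives of $\gamma$ are bounded.
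\end{proof}

Setting $t=0$, we see that $g$ has bounded geometry on each fiber. By Theorem \ref{T:CY} the fibers have Einstein weights. Together they form a weight $h$ on $D$, the \emph{fiberwise Einstein weight}. On each fiber,
\begin{equation}\label{E:fiber}
h-g\ \text{ is bounded}\qquad\text{and}\qquad\ddc\gamma\leq C\,\ddc h,
\end{equation}
with bounds that may depend on the fiber.

\subsection{Construction on the fiber products}

For $k\geq1$, let
$$
D^{(k)}:=\{(x_1,\dots,x_k)\in D^k: s(x_1)=\dots=s(x_k)\in\Delta\}.
$$
This is a manifold of dimension $nk+1$ with charts $(z_1,\dots,z_k,s)$. If $u$ is a weight on $D$, then $\sum_ju(x_j)$ is a weight on $D^{(k)}$. Consider the plurisubharmonic functions
$$
\gamma_0:=-2\log(1-|s|^2),\qquad\gamma_j:=\gamma(x_j)\quad(1\leq j\leq k),\qquad\ell:=\log\sum_{j=0}^ke^{\gamma_j}.
$$

\begin{proposition}\label{P:existence}
The manifold $D^{(k)}$ has an Einstein weight $H_k$, and the function $H_k-\sum_{j=1}^kg(x_j)-\ell$ is bounded.
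\end{proposition}

\begin{proof}
We show that $G:=\sum_jg(x_j)+\ell$ has bounded geometry; the constants may depend on $k$. Given $q=(q_1,\dots,q_k)$, let $\mu:=\max_{0\leq j\leq k}\gamma_j(q)$, and let $(w_j,t_j)$ be the coordinates of Lemma \ref{L:charts} at $q_j$. We use the chart $(w_1,\dots,w_k,t)\in\Delta^{nk+1}$ defined by
$$
s=s(q)+\kappa e^{-\mu/2}\,t,\qquad\text{that is,}\qquad t_j=e^{(\gamma_j(q)-\mu)/2}\,t .
$$
On it, $|t_j|\leq|t|$ and $|s-s(q)|\leq\frac12(1-|s(q)|)$. Hence the $g(x_j)$ and all the functions $\gamma_j-\gamma_j(q)$, including $j=0$, are uniformly smooth, and so is $\ell-\mu$. Passing from $s$ to $t$ adds $2\log\kappa-\mu$ to $G$. Thus $G$ is uniformly smooth.

By Lemma \ref{L:charts}, $\ddc\sum_jg(x_j)$ dominates a fixed multiple of $\sum_j(|dw_j|^2+|dt_j|^2)$. By the Cauchy-Schwarz inequality, $\ddc\ell\geq\sum_{j=0}^ke^{\gamma_j-\ell}\ddc\gamma_j\geq0$. If $\mu=\gamma_j(q)$ for some $j\geq1$, then $t_j=t$ and we are done. Otherwise $\mu=\gamma_0(q)$, and the direction $t$ is controlled by
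$$
e^{\gamma_0-\ell}\,\ddc\gamma_0=2\kappa^2e^{2\gamma_0-\ell-\mu}\,i\,dt\wedge d\bar t,
$$
whose coefficient is bounded below.
\end{proof}

\section{Positivity of the variation}

In this section, we prove Theorem \ref{main}. It is a consequence of the following proposition, whose proof is given in Section \ref{S:approximation}.

\begin{proposition}\label{P:psh}
The fiberwise Einstein weight of any strongly pseudoconvex family is plurisubharmonic.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

Let $\xi\neq0$ be a $(1,0)$-vector at $q\in D'$. If $p_*\xi=0$, then $\rho(\xi)=\omega^{KE}_{p(q)}(\xi)>0$. Otherwise, take a small holomorphic disc in $S'$ through $p(q)$ and tangent to $p_*\xi$, with a coordinate $s$ such that $s(q)=0$ and $ds(\xi)=1$. Near $\ov D$, the preimage of this disc is a manifold $N$. The part of $D$ in $N$, again denoted by $D$, is a strongly pseudoconvex family with $\psi=\log\det(\omega_X|_{X_y})$. By uniqueness, its fiberwise Einstein weight is $h=\log\det((n+1)\omega_y^{KE})$, so that $\ddc h=(n+1)\rho$.

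Choose a defining function $r$ on $N$ which is strictly plurisubharmonic near $\partial D$. Multiply $r$ by a large constant, and shrink $N$ and the disc. Then there is $T>0$ such that $|s|^2<T$ on $N$, the map $s$ is proper on $\{r\leq2T\}$, and on $\{|r|\leq2T\}$ the function $r-|s|^2$ is strictly plurisubharmonic and has no critical point along the fibers. For real $t$ with $|t|<2T$, let $h^t$ be the fiberwise Einstein weight of $\{r<t\}$, so that $h^0=h$. We apply Proposition \ref{P:psh} to three families.
\begin{itemize}
\item[(a)] The family $\{r<T\}$ shows that $h^T$ is upper semicontinuous.
\item[(b)] The family $\{r<|s|^2\}$ shows that $x\mapsto h^{|s(x)|^2}(x)$ is plurisubharmonic.
\item[(c)] For a fixed fiber $N_s$, consider $\{(x,\tau)\in N_s\times\CC:r(x)<\re\tau\}$ over the disc $|\tau|<2T$. Its Levi form is positive-definite, because a nonzero complex tangent vector to the boundary has nonzero $x$-component. Hence $h^{\re\tau}(x)$ is subharmonic in $\tau$. Therefore $t\mapsto h^t(x)$ is convex on $[0,T]$ for each $x\in D$.
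\end{itemize}

Next, $h>h^T$ on the fiber $D_0$. Indeed, $u:=h-h^T$ is smooth on $D_0$ and tends to $+\infty$ at the boundary by \eqref{E:fiber}. Subtracting the logarithms of the two Monge-Amp\`ere equations gives $Lu=u$, where $Lu$ is the average over $0\leq\theta\leq1$ of the trace of $\ddc u$ with respect to $\ddc(\theta h+(1-\theta)h^T)$. The operator $L$ is elliptic, so the strong maximum principle excludes a nonpositive minimum of $u$.

Now take a chart $(z,s)$ centered at $q$ in which $\xi=\partial/\partial s$. Let $A_\delta$ denote the mean value over the small circle $\{z=0,\ |s|=\delta\}$, and put $\lambda:=\delta^2/T$. By (b) and (c),
$$
h(q)\leq A_\delta h^{\delta^2}\leq(1-\lambda)A_\delta h+\lambda A_\delta h^T,
$$
that is,
$$
(1-\lambda)\,\frac{A_\delta h-h(q)}{\delta^2}\geq\frac{h(q)-A_\delta h^T}{T}.
$$
Letting $\delta\to0$ and using (a), we obtain
$$
(n+1)\rho(\xi)=\frac{\partial^2h}{\partial s\,\partial\bar s}(q)\geq\frac{h(q)-h^T(q)}{T}>0.
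$$
This proves Theorem \ref{main}.\qed

\subsection{Approximation by fiber products}\label{S:approximation}

We return to the notation of Section \ref{S:construction}. Using the same chart in every factor, define
$$
u_k(x):=\frac1kH_k(x,\dots,x).
$$
This is a smooth plurisubharmonic weight on the part of $D$ over $\Delta$. We compare it with $h$ from both sides.

\begin{lemma}\label{L:lower}
We have $H_k\geq\sum_jh(x_j)$. In particular, $u_k\geq h$.
\end{lemma}

\begin{proof}
Theorem \ref{T:Schwarz}, applied to $s:D^{(k)}\to\Delta$, gives $c(\ddc H_k)\geq1$. By \eqref{E:Schur},
$$
\fdet(\ddc H_k)\leq\det(\ddc H_k)=e^{H_k}.
$$
Fix a fiber $(D_s)^k$. By \eqref{E:fiber} and Proposition \ref{P:existence}, the function $H_k-\sum_jh(x_j)$ differs there from the exhaustion function $\ell$ by a bounded amount, so it attains its minimum. At a minimum point, $\ddc H_k\geq\ddc\sum_jh(x_j)>0$ along the fiber. Taking determinants, we get $e^{H_k}\geq\prod_je^{h(x_j)}$ at that point. Thus the minimum is nonnegative.
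\end{proof}

\begin{lemma}\label{L:upper}
Let $q\in D$ lie over $\Delta$, fix a chart at $q$, and let $\eta>0$. Then $q$ has a neighborhood on which $u_k\leq h(q)+\eta$ for all large $k$.
\end{lemma}

\begin{proof}
We build a barrier from the Einstein weight of the single fiber through $q$. Put $s_0:=s(q)$ and $m:=2n+2$. For small $\epsilon\in(0,1)$, let $b:=1-\epsilon\gamma\leq1$, so that $b(q)>0$. The set $K:=D_{s_0}\cap\{b\geq0\}$ is compact. Extend $h|_{D_{s_0}}$ to a smooth weight $\hat h$ on $D$, and add a multiple of $|s-s_0|^2$ so that $\ddc\hat h>0$ at the points of $K$. Set
$$
\alpha:=\ddc(\hat h+2m\epsilon\gamma).
$$
By \eqref{E:fiber}, $\fdet\alpha<e^{\hat h+A\epsilon}$ on $K$, with $A$ independent of $\epsilon$. By continuity there is a positive $\delta<1-|s_0|$ such that, on $U:=\{b>0,\ |s-s_0|<\delta\}\Subset D$,
$$
\ddc\hat h>0,\qquad\fdet\alpha\leq e^{\hat h+A\epsilon},\qquad c(\alpha)\leq C
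$$
for some constant $C\geq2/\delta^2$. None of these choices involves $k$. By \eqref{E:gamma}, the weight $v:=\hat h-m\log b$ satisfies
$$
\ddc v=\ddc\hat h+\frac{m\epsilon}{b}\,\ddc\gamma+\frac{m\epsilon^2}{b^2}\,i\partial\gamma\wedge\bar\partial\gamma\leq b^{-2}\alpha\qquad\text{on }U.
$$

Put $b_0:=1-|s-s_0|^2/\delta^2$ and $b_j:=b(x_j)$. On the fiber product $U^{(k)}\Subset D^{(k)}$, the function
$$
\Phi:=H_k-\sum_{j=1}^kv(x_j)+2\log b_0
$$
tends to $-\infty$ at the boundary. At a maximum point,
$$
0<\ddc H_k\leq\sum_{j=1}^kb_j^{-2}\alpha_j+Cb_0^{-2}\,i\,ds\wedge d\bar s,
$$
where $\alpha_j$ is the pull-back of $\alpha$ by the $j$-th projection. We take determinants using \eqref{E:Schur}. On the right, the restriction to the fiber is block diagonal. The values of $c$ add up, since a lift of $\partial/\partial s$ is chosen independently in each factor. As $0<b_j\leq1$, we obtain
$$
e^{H_k}\leq C\Big(\sum_{j=0}^kb_j^{-2}\Big)\prod_{j=1}^kb_j^{-2n}e^{\hat h(x_j)+A\epsilon}
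\leq C(k+1)\,e^{kA\epsilon}\,b_0^{-2}\prod_{j=1}^ke^{v(x_j)}.
$$
Hence $\Phi\leq kA\epsilon+\log(C(k+1))$ at this point, and so on all of $U^{(k)}$. On the diagonal this reads
$$
u_k\leq v+A\epsilon+\frac1k\log\frac{C(k+1)}{b_0^2}\qquad\text{on }U.
$$
The last term tends to $0$ locally uniformly, and $v$ is continuous. It remains to choose $\epsilon$ so small that $v(q)+A\epsilon=h(q)-m\log(1-\epsilon\gamma(q))+A\epsilon$ is less than $h(q)+\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:psh}]
By Lemma \ref{L:upper}, the plurisubharmonic weights $u_k$ are locally uniformly bounded above. Hence the upper semicontinuous regularization $u$ of $\limsup_ku_k$ is plurisubharmonic. Lemma \ref{L:lower} gives $u\geq h$, and Lemma \ref{L:upper} gives $u\leq h$. Therefore $h=u$ is plurisubharmonic.
\end{proof}

\end{document}
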